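\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\BZ{\mathbb Z}
\newcommand\BQ{\mathbb Q}
\newcommand\BC{\mathbb C}
\newcommand\BF{\mathbb F}
\newcommand\BA{\mathbb A}
\newcommand\OO{\mathcal O}
\newcommand\reg{^{\mathrm{reg}}}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ann{Ann}

\title{Integral Fusion Potentials for the Spin Groups\\ and the Groups of Type $E$ and $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gepner conjectured that the fusion ideal of a compact, simple, simply connected Lie group at level $k$ is generated by the partial derivatives of one polynomial in the fundamental characters. Over the integers this was known in types $A$ and $C$. We prove it for $\mathrm{Spin}(n)$ whenever the height $\ell=k+h^\vee$ is odd, for $E_8$ whenever none of $8$, $27$, $125$ divides $\ell$, and for $E_6$, $E_7$, $F_4$ under similar conditions. At all other levels of these groups we prove it after inverting at most the primes $2$, $3$, $5$. The proof rests on a general result: a finite $\BZ$-scheme in an affine space of dimension at least three which is cut out by a gradient modulo the square of its ideal is the entire critical scheme of a polynomial.
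\end{abstract}

\section{Introduction}

We study the presentation of the fusion rings of Wess--Zumino--Witten models by potentials, with integer coefficients.

Let $G$ be a compact, simple, simply connected Lie group of rank $r$. Its representation ring is the polynomial ring $\BZ[x_1,\dots,x_r]$ in the fundamental characters, and its fusion ring at level $k$ is the quotient by the fusion ideal $I_k$. A \emph{fusion potential} is a polynomial $V\in\BQ[x_1,\dots,x_r]$ whose partial derivatives have integer coefficients and generate $I_k$. Gepner \cite{Ge} found such a potential for $SU(n)$ and conjectured that one exists in general; see \cite[Section 3.4.1]{Br04} for this formulation. Gepner and Schwimmer \cite{GS} found a potential for the symplectic groups, and complete proofs over $\BZ$ for both families were given by Bouwknegt and Ridout \cite{BR}. Over $\BC$ the fusion ring is a product of fields, and there is a general construction due to Aharony \cite{Ah}, but it gives no control over denominators.

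Much less is known in the other types. The two known potentials have the form $\ell^{-1}\sum_\mu e^{\ell\mu}$, where $\ell=k+h^\vee$ and $\mu$ runs over a Weyl orbit. Bouwknegt and Ridout showed that no expression of this kind works at all levels for any other group, because it acquires additional critical points. Explicit sets of generators of $I_k$, with more than $r$ elements in general, were proposed by Boysal and Kumar \cite{BK} and obtained by Douglas \cite{Do}. The weaker statement that $I_k$ has $r$ generators was proved by Andersen \cite{An} in rank two. Recently Braun \cite{Br26} proved it whenever $\ell$ is a prime $p$, by constructing fusion potentials over the field $\BF_p$.

In this paper we prove that a fusion potential over $\BZ$ exists for $\mathrm{Spin}(n)$, $n\ge7$, when $\ell$ is odd, for $E_6$ when $8\nmid\ell$ and $3\nmid\ell$, for $E_7$ and $F_4$ when $\ell$ is odd and $27\nmid\ell$, and for $E_8$ when none of $8$, $27$, $125$ divides $\ell$. In each of these types the result covers all prime heights and a positive proportion of all levels, more than five sixths of them for $E_8$. At any other level we obtain a potential after inverting only the primes at which the condition fails (Theorem \ref{t:main}). This is not the whole conjecture: we make no claim over $\BZ$ at those other levels, and for $G_2$ our method needs an auxiliary variable. We also obtain no closed formula for the potentials.

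The proof has a local and a global half. In section \ref{s:hessian} we prescribe the first two derivatives of $V$ at the complex points of the fusion ring, and we call a polynomial with these derivatives normalized. Its Hessian determinant is, up to sign, the quantity $\sum_\lambda|\chi_\lambda(t)|^2$ of the Verlinde formula. By the numerical criterion of Wiles and Lenstra, this implies that the derivatives of a normalized potential generate $I_k$ modulo $I_k^2$.

Being normalized is an affine-linear condition, so it can be examined one prime at a time. We do this in section \ref{s:existence}, where it becomes a question about the invariant form on the coroot lattice and the stabilizers of torsion points of the maximal torus. The restrictions on $\ell$ come from this section alone.

A normalized potential still has unwanted critical points. In section \ref{s:position} we move them into general position, and in section \ref{s:removal} we remove them by a substitution $x_r\mapsto h^2x_r+g$. These two sections use no Lie theory. Their outcome, Theorem \ref{t:global}, is an analogue for gradients of Mohan Kumar's theorem \cite{MK} on lifting generators of $I/I^2$. Section \ref{s:main} combines the two halves.

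\section{Preliminaries}\label{s:prelim}

We fix notation and recall the facts about root systems, fusion rings and complete intersections that will be needed.

Let $\Phi$, $W$ and $P$ be the root system, the Weyl group and the weight lattice of $G$. The invariant inner product is scaled so that $(\theta,\theta)=2$ for the highest root $\theta$. The coroots $\alpha^\vee=2\alpha/(\alpha,\alpha)$ then span the lattice $M\subset P$ generated by the long roots, and $P$ is the dual lattice of $M$. We write $b$ for the inner product regarded as a bilinear form on $M$, and for $\nu\in P$ we write $\nu^2$ for the form $(\xi,\eta)\mapsto(\nu,\xi)(\nu,\eta)$. The determinant of $b$ is $[P:M]$. It equals $4$ in types $B$, $D$, $F_4$, and $3$, $2$, $1$ in types $E_6$, $E_7$, $E_8$. In types $B$, $D$, $F_4$ we use the usual orthonormal vectors $\epsilon_1,\dots,\epsilon_r$.

Let $T=\Hom(P,\BC^\times)$. For $s\in T$ let $W_s$ be its stabilizer and $\Phi_s=\{\alpha\in\Phi\mid e^\alpha(s)=1\}$. The point $s$ is \emph{regular} if $\Phi_s$ is empty, that is, if the Weyl denominator $\Delta$ does not vanish at $s$. The following lemma is standard.

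\begin{lem}\label{l:alcove}
Let $s\in T$ have finite order $N$. Then $W_s$ is the Weyl group of $\Phi_s$, and the order of the torsion subgroup of $M/\BZ\Phi_s^\vee$ divides $N$.
\end{lem}

\begin{proof}
After conjugation by $W$ we have $e^\mu(s)=\exp(2\pi i(\mu,\xi))$, with $\xi$ in the closed fundamental alcove and $N\xi\in M$. Put $\alpha_0=-\theta$, and let $a_i$ and $a_i^\vee$, $0\le i\le r$, be the marks and comarks. The numbers $n_0=N-N(\theta,\xi)$ and $n_i=N(\alpha_i,\xi)$, $i\ge1$, are non-negative integers with $\sum a_in_i=N$. The stabilizer of $\xi$ in $W\ltimes M$ maps onto $W_s$ and is generated by the reflections in the walls through $\xi$. Hence the $\alpha_i$ with $n_i=0$ form a base of $\Phi_s$, and their reflections generate $W_s$.

The lattice $M$ is generated by $\alpha_0^\vee,\dots,\alpha_r^\vee$ with the single relation $\sum a_i^\vee\alpha_i^\vee=0$. So the torsion subgroup has order $\gcd\{a_i^\vee\mid n_i\ne0\}$. This divides $N$ because $a_i^\vee\mid a_i$.
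\end{proof}

We will also use a theorem of Kostant \cite{Ko}: if $\Psi$ is an irreducible root system and a homomorphism $\BZ\Psi\to\BC^\times$ of finite order is non-trivial on every root, then its order is at least the Coxeter number of $\Psi$.

For a commutative ring $A$ we have $A[P]^W=A[x]$, where $x=(x_1,\dots,x_r)$ are the fundamental characters. We write $\partial_i=\partial/\partial x_i$. Each $\xi\in M$ defines a derivation $D_\xi$ of $A[P]$ by $D_\xi e^\mu=(\mu,\xi)e^\mu$. By \cite[Section 8]{St},
\begin{equation}\label{eq:jacobian}
\det\bigl(D_{\alpha_j^\vee}x_i\bigr)=\Delta .
\end{equation}

Fix a level $k\ge1$, put $\ell=k+h^\vee$, and let $T_\ell=\Hom(P/\ell M,\BC^\times)\subset T$. We use the following description of the fusion ring; see \cite[Section 9]{Be}, together with \cite{Te} for its validity in all types. The fusion ideal $I_k\subset\BZ[x]$ consists of the elements that vanish on the set $T_\ell\reg$ of regular points of $T_\ell$. The points $x(t)$, $t\in T_\ell\reg/W$, are exactly the complex points of $\BZ[x]/I_k$. The irreducible characters $\chi_\lambda$ with $(\lambda,\theta)\le k$ form a $\BZ$-basis of $\BZ[x]/I_k$, and the coefficient $\tau$ of $1$ in this basis satisfies $\tau(\chi_\lambda\chi_\mu^*)=\delta_{\lambda\mu}$. Finally,
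\begin{equation}\label{eq:verlinde}
\sum_{(\lambda,\theta)\le k}\chi_\lambda(t)\chi_\lambda^*(t)=\frac{\ell^r[P:M]}{|\Delta(t)|^2}\qquad(t\in T_\ell\reg).
\end{equation}
Note that $|\Delta(t)|^2=\pm\Delta(t)^2$.

Let $A$ be a domain of characteristic zero. A \emph{potential over $A$} is a polynomial $V\in(A\otimes\BQ)[x]$ with $\partial_iV\in A[x]$ for all $i$. We write $\Jac(V)$ for the ideal of $A[x]$ generated by these derivatives, and we call its zeros the \emph{critical points} of $V$. Critical points and the Hessian matrix $(\partial_i\partial_jV)$ make sense over every $A$-algebra, although $V$ itself may not. Modulo constants, the potentials over $A$ form a free $A$-module with basis
\begin{equation}\label{eq:basis}
x_1^{a_1}\cdots x_r^{a_r}/\gcd(a_1,\dots,a_r),\qquad (a_1,\dots,a_r)\neq0 .
\end{equation}
By the chain rule, substituting polynomials over $A$ into a potential gives a potential.

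When a prime $p$ is fixed, $\OO$ denotes the ring of integers of a finite extension $K$ of $\BQ_p$ into which we have embedded the field of $|T_\ell|$-th roots of unity. Thus elements of $\OO[P]$ can be evaluated on $T_\ell$. We need the criterion of Wiles and Lenstra in the following form.

\begin{thm}[{\cite[Criterion I]{dSRS}}]\label{t:WL}
Let $\varphi\colon\mathcal R\to\mathcal T$ be a surjection of complete Noetherian local $\OO$-algebras, with $\mathcal T$ finite and free over $\OO$. Let $\psi\colon\mathcal T\to\OO$ be an $\OO$-algebra map, and put $\mathfrak a=\ker(\psi\varphi)$ and $\eta=\psi(\Ann\ker\psi)$. If $\eta\ne0$ and the $\OO$-modules $\mathfrak a/\mathfrak a^2$ and $\OO/\eta$ have the same length, then $\varphi$ is an isomorphism.
\end{thm}

\section{Normalized potentials and the Verlinde formula}\label{s:hessian}

In this section we show that the first two derivatives of a potential at the complex points of the fusion ring can force it to define the fusion ring locally at every prime. The comparison of Hessians through \eqref{eq:jacobian} was used over $\BC$, in types $A$ and $C$, in \cite[Section 2.2]{BR}.

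A Laurent polynomial $U$ on $T$ is \emph{normalized at} $t$ if
\[
D_\xi U(t)=0\quad\text{and}\quad D_\xi D_{\xi'}U(t)=\ell\,b(\xi,\xi')\qquad\text{for all }\xi,\xi'\in M .
\]
A polynomial in $x$ is \emph{normalized} if it is normalized at every $t\in T_\ell\reg$.

\begin{prop}\label{p:conormal}
Let $A=\BZ[1/m]$ and $I=I_kA[x]$. If $V$ is a normalized potential over $A$, then $\Jac(V)+I^2=I$.
\end{prop}

\begin{proof}
Let $t\in T_\ell\reg$. The matrix in \eqref{eq:jacobian} is invertible at $t$, so all $\partial_iV$ vanish at $x(t)$. Hence $\Jac(V)\subset I$. Applying the chain rule a second time, and using \eqref{eq:verlinde}, we get
\begin{equation}\label{eq:hessian}
\det(\partial_i\partial_jV)(x(t))=\frac{\ell^r[P:M]}{\Delta(t)^2}=\pm\sum_\lambda\chi_\lambda(t)\chi_\lambda^*(t).
\end{equation}

It suffices to show that $\Jac(V)$ and $I$ agree locally at each maximal ideal containing $I$. Let $p$ be the residue characteristic of such an ideal. By faithful flatness we may extend scalars to $\OO$ and complete. The finite $\OO$-algebra $F=\OO[x]/I\OO[x]$ embeds in a product of copies of $\OO$ by evaluation on $T_\ell\reg$. So each of its maximal ideals contains the kernel of the evaluation $\psi$ at some $t\in T_\ell\reg$. Consider
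\[
\mathcal R=\OO[[x-x(t)]]/(\Jac(V))\longrightarrow\mathcal T=\OO[[x-x(t)]]/(I),
\]
where $\mathcal T$ is a local factor of $F$. In the notation of Theorem \ref{t:WL}, $\mathfrak a/\mathfrak a^2$ is the cokernel of the Hessian matrix at $x(t)$. Its length is therefore the valuation of \eqref{eq:hessian}.

The pairing $(u,v)\mapsto\tau(uv)$ on $F$ is perfect. Hence $u\in F$ annihilates the ideal $\ker\psi$ if and only if $\tau(u\,\cdot)$ is a multiple of $\psi$, that is, if and only if $u$ is a multiple of $\sum_\lambda\chi_\lambda^*(t)\chi_\lambda$. This annihilator lies in the factor $\mathcal T$, so $\eta$ is generated by \eqref{eq:hessian}. Theorem \ref{t:WL} now gives $\mathcal R\cong\mathcal T$.
\end{proof}

\section{Existence of normalized potentials}\label{s:existence}

In this section $G$ is of type $B_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $E_6$, $E_7$, $E_8$ or $F_4$. We first write down a normalized polynomial with a small denominator, and then remove primes from the denominator. To each type we attach an integer $c$ and, for each prime $p\mid c$, a power $q_p$ of $p$:
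\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 & B_r,\ D_r & E_6 & E_7 & E_8 & F_4\\ \hline
c & 4 & 24 & 36 & 60 & 12\\
q_2 & 2 & 8 & 2 & 8 & 2\\
q_3 & & 3 & 27 & 27 & 27\\
q_5 & & & & 125 &
\end{array}
\end{equation}
Let $m(G,k)$ be the product of the primes $p\mid c$ for which $q_p\mid\ell$.

\begin{lem}\label{l:powersum}
Let $A$ be a domain of characteristic zero, and let $f_1,\dots,f_n\in A[P]$ be permuted by $W$. Then $j^{-1}\sum_if_i^{\,j}$ is a potential over $A$ for every $j\ge1$.
\end{lem}

\begin{proof}
The elementary symmetric functions $\mathsf e_i$ of $f_1,\dots,f_n$ lie in $A[x]$. If the power sum $\mathsf p_j$ is written as a polynomial in the $\mathsf e_i$, then $\partial\mathsf p_j/\partial\mathsf e_i=(-1)^{i-1}j\,\mathsf h_{j-i}$. The complete symmetric functions $\mathsf h_{j-i}$ are integer polynomials in the $\mathsf e_i$, so the chain rule gives the claim.
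\end{proof}

For a finite set $\Omega\subset P$ and a positive integer $n$ with $n\Omega\subset M$, put
\[
U_{\Omega,n}=\sum_{\nu\in\Omega}\Bigl(\frac{e^{2\ell n\nu}}{2\ell n}-\frac{e^{\ell n\nu}}{\ell n}\Bigr).
\]
Up to a constant, this is $\sum_\nu(e^{\ell n\nu}-1)^2/2\ell n$. So at every $t\in T_\ell$ its first derivatives vanish, and its second derivatives are given by the form
\begin{equation}\label{eq:U}
\ell\, n\sum_{\nu\in\Omega}\nu^2 .
\end{equation}
In types $B$ and $D$ take $\Omega=\{\pm\epsilon_i\}$ and $n=2$. In the other types take the long roots and $n=1$. The form $n\sum\nu^2$ is then $W$-invariant, and comparing traces shows that it equals $cb$. Hence $U_{\Omega,n}/c$ is normalized, while $U_{\Omega,n}$ is a potential over $\BZ$ by Lemma \ref{l:powersum}.

Now fix a prime $p$. Write $t\in T_\ell$ as $t=t_pt'$, where $t_p$ has $p$-power order and $t'$ has order prime to $p$. Let $s\in T_\ell$ have order prime to $p$. We call an element of $K[P]$ \emph{$s$-integral} if it is an $\OO$-linear combination of sums $j^{-1}\sum_if_i^{\,j}$ in which the $f_i\in\OO[P]$ are permuted by $W_s$. For example, $U_{\Omega,n}$ is $s$-integral if $\Omega$ is stable under $W_s$.

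\begin{lem}\label{l:patch}
Suppose that for every $s\in T_\ell$ of order prime to $p$ there is an $s$-integral element $U_s$ which is normalized at all $t\in T_\ell\reg$ with $t'=s$. Then there is a normalized potential over $\BZ_{(p)}$.
\end{lem}

\begin{proof}
For a polynomial $V$ let $[V]$ be the class of its gradient in the finite-dimensional space $\mathcal D=(\BQ[x]/I_k^2\BQ[x])^r$, or in $\mathcal D\otimes K$ if $V\in K[x]$. This class records the first and second derivatives of $V$ at the points $x(t)$. By \eqref{eq:jacobian}, it equivalently records the numbers $D_\xi V(t)$ and $D_\xi D_{\xi'}V(t)$ for $t\in T_\ell\reg$. So the normalized polynomials are those with $[V]=\omega$ for a certain $\omega\in\mathcal D$.

The classes of the potentials over $\BZ$ form a finitely generated subgroup $\Lambda$ of $\mathcal D$. We must show that $\omega\in\Lambda\otimes\BZ_{(p)}$, and by faithful flatness it is enough to show that $\omega\in\Lambda\otimes\OO$. The module $\Lambda\otimes\OO$ is closed in $\mathcal D\otimes K$, and by \eqref{eq:basis} it contains the class of every potential over $\OO$. It therefore suffices to approximate $\omega$ by such classes.

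The points of $T_\ell$ of order prime to $p$ are distinct modulo the maximal ideal of $\OO$. For each such $s$ there is thus an $\varepsilon_s\in\OO[P]$ which is congruent to $1$ at $s$ and to $0$ at the others. Taking the product of its translates, we may assume that it is $W_s$-invariant. Let $t\in T_\ell$. As $N\to\infty$, the value of $\varepsilon_s^{p^N}$ at $t$ tends to $1$ if $t'=s$ and to $0$ otherwise. Its first and second derivatives at $t$ are divisible by $p^N$, so they tend to $0$.

In $U_s$, replace each sum $j^{-1}\sum_if_i^{\,j}$ by
\[
j^{-1}\sum_{w\in W/W_s}\sum_i\Bigl(w\bigl(\varepsilon_s^{p^N}f_i\bigr)\Bigr)^{j}.
\]
By Lemma \ref{l:powersum}, the result $V_{s,N}$ is a potential over $\OO$. Its first and second derivatives at $t$ tend to those of $U_s$ if $t'=s$, and to $0$ if $t'\notin Ws$. Since $V_{s,N}$ and $b$ are $W$-invariant, the sum of the classes $[V_{s,N}]$ over representatives $s$ of the $W$-orbits tends to $\omega$.
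\end{proof}

The next two lemmas supply the elements $U_s$. In both proofs we may assume that there is a point $t\in T_\ell\reg$ with $t'=s$, and we fix one. Then
\begin{equation}\label{eq:regular}
e^\alpha(t_p)\ne1\qquad\text{for all }\alpha\in\Phi_s .
\end{equation}

\begin{lem}\label{l:coprime}
The hypothesis of Lemma \ref{l:patch} holds if $p\nmid\ell$.
\end{lem}

\begin{proof}
Suppose first that $\Phi_s$ is empty, so that $W_s=1$. Choose a basis $\nu_1,\dots,\nu_r$ of $P$ such that $n_1\nu_1,\dots,n_r\nu_r$ is a basis of $M$, and write $b=\sum b_{ij}\,\nu_i\otimes\nu_j$ with $b_{ij}=b_{ji}\in\BZ$. The map $M\to P$ defined by $b$ is the inclusion. Hence $n_j\mid b_{ij}$, and by symmetry $n_i\mid b_{ij}$. In
\[
b=\sum_{i<j}b_{ij}(\nu_i+\nu_j)^2+\sum_i\Bigl(b_{ii}-\sum_{j\ne i}b_{ij}\Bigr)\nu_i^2
\]
every non-zero term thus has the form $\pm n\nu^2$ with $n\nu\in M$. By \eqref{eq:U}, the corresponding signed sum of the $U_{\{\nu\},n}$ will do.

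Now let $\alpha\in\Phi_s$. Since $p\nmid\ell$, the character $t_p$ is trivial on $M$. By \eqref{eq:regular} the root $\alpha$ is short. So $G$ is of type $B_r$ or $F_4$, and as $2\alpha\in M$ we have $p=2$ and $e^\alpha(t_p)=-1$. In these types the sum or the difference of two non-proportional short roots is a root. If both short roots were in $\Phi_s$, that root would violate \eqref{eq:regular}. Hence $\Phi_s=\{\pm\alpha\}$, and $W_s$ is generated by the reflection $w_\alpha$.

The group $P/M$ has order $4$, so exactly two of its characters take the value $-1$ at $\alpha$. They are $t_p$ and $w_\alpha t_p$, which differ at any weight $\sigma$ with $(\sigma,\alpha^\vee)=1$. It is therefore enough to find an $s$-integral element which is normalized at the one point $t$.

After conjugation we may assume $\alpha=\epsilon_r$. Let $\sigma=\frac12(\epsilon_1+\dots+\epsilon_r)$ and
\[
f_i=\frac{e^{\epsilon_i}}{e^{\epsilon_i}(t)}-1\quad(i<r),\qquad f_r=\frac{e^\sigma+e^{\sigma-\alpha}}{e^\sigma(t)} .
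\]
These are $W_s$-invariant elements of $\OO[P]$ with $f_i(t)=0$ and $D_\xi f_i(t)=(\epsilon_i,\xi)$. Since $b=\sum\epsilon_i^2$, we can take $U_s=\ell\sum_if_i^2/2$.
\end{proof}

\begin{lem}\label{l:cube}
The hypothesis of Lemma \ref{l:patch} holds if $p\mid c$, $p\nmid[P:M]$ and $p^3\nmid\ell$.
\end{lem}

\begin{proof}
The order of $t_p$ divides $p^2$. By \eqref{eq:regular} and Kostant's theorem, every irreducible component $\Psi$ of $\Phi_s$ has Coxeter number at most $p^2$. If $p=2$, then $G$ is $E_6$ or $E_8$, and $\Psi$ is of type $A$. If $p=3$, then $G$ is $E_7$, $E_8$ or $F_4$, and $\Psi$ is of classical type. If $p=5$, then $G=E_8$, and $\Psi$ is of type $A$, $D$, $E_6$ or $E_7$.

Let $\Omega_\Psi$ be the orbit of the first fundamental weight of $\Psi$ under the Weyl group of $\Psi$ if $\Psi$ is classical, and let $\Omega_\Psi=\Psi$ otherwise. On the span of $\Psi$ we have $\sum_{\mu\in\Omega_\Psi}\mu^2=c_\Psi b$. Here $c_\Psi=1$ for a component of type $A$ with long roots, $c_\Psi\in2^\BZ$ for any classical component, and $c_\Psi=24$ or $36$ for $E_6$ or $E_7$. In all the cases above, $c_\Psi$ is a unit of $\BZ_{(p)}$.

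By Lemma \ref{l:alcove}, the cokernel of the restriction $P\to\Hom(\BZ\Phi_s^\vee,\BZ)$ has order $d$ prime to $p$. So for each $\Psi$ there is a vector $\nu_\Psi$ orthogonal to $\Phi_s$ such that the $W_s$-orbit $\Omega'_\Psi=\nu_\Psi+d\,\Omega_\Psi$ lies in $P$. Put
\[
b'=b-\sum_\Psi\frac1{d^2c_\Psi}\sum_{\nu\in\Omega'_\Psi}\nu^2 .
\]
This is a symmetric form on $M$ with values in $\BZ_{(p)}$. The elements of $\Omega_\Psi$ sum to zero, so $b'(\alpha^\vee,\cdot)=0$ for all $\alpha\in\Phi_s$. Thus $b'$ comes from the largest torsion-free quotient of $M/\BZ\Phi_s^\vee$, whose dual is $P^{W_s}$. It follows that $b'$ is a $\BZ_{(p)}$-linear combination of forms $\nu^2$ with $\nu\in P^{W_s}$.

We have now written $b$ as a $\BZ_{(p)}$-linear combination of forms $\sum_{\nu\in\Omega}\nu^2$, with each $\Omega$ a $W_s$-orbit in $P$. The integer $n=[P:M]$ is prime to $p$ and satisfies $nP\subset M$. By \eqref{eq:U}, we can take for $U_s$ the same combination of the elements $U_{\Omega,n}/n$.
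\end{proof}

\begin{thm}\label{t:normalized}
There is a normalized potential over $\BZ[1/m(G,k)]$.
\end{thm}

\begin{proof}
With $\omega$ and $\Lambda$ as in the proof of Lemma \ref{l:patch}, the integers $a$ with $a\omega\in\Lambda$ form an ideal, which contains $c$. Let $p\mid c$ and $q_p\nmid\ell$. In \eqref{eq:table} we have $q_p=p$ if $p\mid[P:M]$, and $q_p=p^3$ otherwise. So Lemma \ref{l:coprime} or Lemma \ref{l:cube} applies, and by Lemma \ref{l:patch} the ideal contains an integer prime to $p$. Hence it contains a power of $m(G,k)$.
\end{proof}

\section{Critical points in general position}\label{s:position}

In this section and the next, $A=\BZ[1/m]$ for some $m\ge1$, and $r\ge3$. We are given an ideal $I\subset A[x]$ such that $A[x]/I$ is a finite $A$-module, and a potential $V_0$ over $A$ with
\begin{equation}\label{eq:firstorder}
\Jac(V_0)+I^2=I .
\end{equation}
Put $X=\Spec A[x]/I$, $x'=(x_1,\dots,x_{r-1})$ and $y=x_r$. Let $\pi\colon\BA^r_A\to\BA^{r-1}_A$ be the projection that forgets $y$.

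Every $V\in V_0+I^3$ again satisfies \eqref{eq:firstorder}. By Nakayama's lemma, $X$ is then an open and closed subscheme of the critical scheme of $V$. Our aim is to choose $V$ so that the complement of $X$ is embedded by $\pi$.

We begin with a general position lemma. It is a variant of familiar prime avoidance arguments, and for $\Gamma=\BZ$ it is related to Ekedahl's sieve \cite{Ek}. Dimension means Krull dimension, and a scheme of negative dimension is empty.

\begin{lem}\label{l:sieve}
Let $\Gamma$ be a finitely generated ring, and let $Z_1,\dots,Z_e$ be schemes of finite type over $\Spec\Gamma[z_1,\dots,z_n]$. For $a\in\Gamma^n$ let $Z_i(a)\subset Z_i$ be defined by $z=a$. There is a finite set $\Sigma$ of maximal ideals of $\Gamma$ with the following property. For any prescribed residues modulo the ideals in $\Sigma$, there is an $a\in\Gamma^n$ with these residues such that, for each $i$, the part of $Z_i(a)$ not lying over $\Sigma$ has dimension at most $\dim Z_i-n$.
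\end{lem}

\begin{proof}
The number of irreducible components of the fibres of a morphism of finite type between Noetherian schemes is bounded \cite[9.7.9]{EGA}. Let $C$ be such a bound for all the maps $\coprod Z_i\to\Spec\Gamma[z_1,\dots,z_j]$, $0\le j<n$. Let $\Sigma$ be the finite set of maximal ideals whose residue field has at most $C$ elements, and delete from the $Z_i$ their fibres over $\Sigma$.

Suppose that $a_1,\dots,a_j$ have been chosen, and let $Z$ be the subscheme of $\coprod Z_i$ given by $z_1=a_1,\dots,z_j=a_j$. It suffices to find $a_{j+1}$ such that $z_{j+1}-a_{j+1}$ vanishes identically on no irreducible component of $Z$. A component whose generic point lies over the prime $\mathfrak q$ of $\Gamma$ excludes at most one class in $\Gamma/\mathfrak q$. If $\mathfrak q$ is maximal, such a component is a component of one of the fibres above, so at most $C<|\Gamma/\mathfrak q|$ classes are excluded. If $\mathfrak q$ is not maximal, every non-zero ideal of $\Gamma/\mathfrak q$ is infinite.

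List the ideals of $\Sigma$ first, and then the finitely many primes $\mathfrak q$, in such an order that no prime is contained in a later one. Start with an element having the prescribed residues. At each $\mathfrak q$ in turn, add an element of the product of the earlier primes so as to leave the excluded classes. This is possible because that product has non-zero image in $\Gamma/\mathfrak q$.
\end{proof}

\begin{prop}\label{p:position}
There is a potential $V_1\in V_0+I^3$ whose critical scheme $X\sqcup Y$ has the following properties.
\begin{enumerate}
\item[\rm(i)] The restriction of $\pi$ to $Y$ is a closed immersion, and $\pi(Y)\cap\pi(X)=\emptyset$.
\item[\rm(ii)] We have $\dim Y\le1$. The Hessian of $V_1$ has rank at least $2$ at every point of $Y$, and rank at least $3$ outside finitely many closed points of $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u_1,\dots,u_e$ generate $I^3$, and let $d\ge3$ exceed the degrees of $V_0$ and of all the $u_i$. Let $q(y)\in I$ be a monic polynomial in $y$ of positive degree, and put $V'=V_0+x_1q(y)^{2d}$. A \emph{perturbation} will mean an element $w\in I^3$ of degree less than $2d$ in $y$. For every perturbation, $\partial_1(V'+w)$ is monic in $y$. The products of the $u_i$ with the monomials of degree at most $d$ are perturbations, and we call them the \emph{basic list}.

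\emph{Step 1: dimension counts.} Let $w_1,\dots,w_n$ be a list of perturbations containing the basic list, and put $V_z=V'+\sum z_jw_j$. Define schemes of finite type over $A[z]$ as follows:
\begin{itemize}
\item $Z_0$ consists of the pairs $(Q,z)$ such that $Q\notin X$ is a critical point of $V_z$;
\item $Z_1\subset Z_0$ is the locus where the Hessian has rank at most $2$;
\item $Z_2\subset Z_0$ is the locus where $\pi(Q)\in\pi(X)$, or the Hessian has rank at most $1$, or $\partial_i\partial_rV_z(Q)=0$ for all $i<r$;
\item $Z_3$ consists of the triples $(Q,Q',z)$ with $(Q,z),(Q',z)\in Z_0$, $Q\ne Q'$ and $\pi(Q)=\pi(Q')$.
\end{itemize}
We bound their dimensions over an algebraically closed field that is an $A$-algebra. Given one or two points outside $X$, some linear combination of the $u_i$ vanishes at neither. Hence the span of the $w_j$ realizes every $2$-jet at one point outside $X$, and every pair of $1$-jets at two such points.

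So being critical at a given point imposes $r$ independent affine conditions on $z$, and $\dim Z_0=n$. Likewise $\dim Z_3\le(r+1)+n-2r$. The points with $\pi(Q)\in\pi(X)$ lie on finitely many lines, and they contribute at most $1+n-r$ to the dimension of $Z_2$.

In every characteristic, the off-diagonal entries of the Hessian at $Q$ can be varied freely while the gradient and the diagonal are kept fixed. Thus the last condition defining $Z_2$ has codimension $r-1$ in $Z_0$. There are only finitely many symmetric matrices of rank at most $1$ with a given diagonal, so the rank condition has codimension at least $\binom r2$. As $r\ge3$, both $Z_2$ and $Z_3$ have dimension at most $n-2$. In characteristic zero the Hessian is an arbitrary symmetric matrix, so there $\dim Z_1\le n-1$.

For the schemes over $A$ we conclude that
\begin{equation}\label{eq:dims}
\dim Z_0\le n+1,\qquad\dim Z_1\le n,\qquad\dim Z_2,\ \dim Z_3\le n-1 .
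\end{equation}

Let $p\nmid m$ be a prime. Call a perturbation $w$ \emph{good at $p$} if, over $\overline\BF_p$, the potential $V'+w$ has only finitely many critical points outside $X$, and no point or pair of points of the kind described in $Z_2$ or $Z_3$. This depends only on $w$ modulo $p$.

\emph{Step 2: a single line.} Let $\BF$ be a finite field that is an $A$-algebra, let $v\in\BF^{r-1}$, and let $L=\pi^{-1}(v)$. We claim that after adding an $\BF$-linear combination of the basic list, $V'$ has no critical point on $L\setminus X$.

Since $r\ge3$, we have $\partial_2V'=\partial_2V_0$. Some $u_i$ is non-zero on $L$, because $q^3\in I^3$. After adding $(x_2-v_2)u_i$ if necessary, we obtain a potential $V''$ for which $\phi=\partial_2V''|_L$ is a non-zero polynomial in $y$ of degree less than $d$. Let $\phi_0$ be the product of the irreducible factors of $\phi$ whose zeros are outside $X$. The $u_i|_L$ generate the unit ideal modulo $\phi_0$. So there are $g_i\in\BF[y]$ of degree less than $d$ with
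\[
\Bigl(\partial_1V''+\sum g_iu_i\Bigr)\Big|_L\equiv1\pmod{\phi_0}.
\]
Now add $(x_1-v_1)\sum g_iu_i$. On $L$ this leaves the derivative $\partial_2$ unchanged and adds $\sum g_iu_i$ to the derivative $\partial_1$. These two derivatives then have no common zero on $L\setminus X$, as claimed.

\emph{Step 3: a single prime.} We show that for each $p\nmid m$ some perturbation is good at $p$. As in Poonen's Bertini theorem \cite{Po}, we use $p$-th powers as coefficients, since derivations treat them as constants. Let $\Gamma=\BF_p[x_1^p,\dots,x_{r-1}^p]$. The map $\BA^{r-1}_{\BF_p}\to\Spec\Gamma$ is a bijection which preserves the residue fields of closed points. Take the basic list, and regard $Z_0$, $Z_2$, $Z_3$ modulo $p$ as schemes over $\Gamma[z]$ by means of $\pi$. For $a\in\Gamma^n$, the first and second derivatives of $V'+\sum a_jw_j$ at a point $Q$ are those of $V_z$ with $z=a(\pi(Q))$.

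Apply Lemma \ref{l:sieve}, prescribing at the points of $\Sigma$ the residues given by Step 2. Over $\Sigma$ there is then no critical point outside $X$. Away from $\Sigma$, by Step 1, the scheme $Z_0(a)$ is finite and $Z_2(a)$, $Z_3(a)$ are empty. Lifting the $a_j$ to $A[x']$ gives a perturbation which is good at $p$.

\emph{Step 4: all primes.} Apply Lemma \ref{l:sieve} with $\Gamma=A$ and the basic list. By \eqref{eq:dims}, we obtain an $A$-linear combination of the basic list which is good at all but finitely many primes. For each of the remaining primes, append to the list a perturbation given by Step 3. For every prime $p\nmid m$, the enlarged list has a linear combination which is good at $p$.

Apply Lemma \ref{l:sieve} once more, with $\Gamma=A$ and the enlarged list, prescribing good residues at the primes in $\Sigma$. Let $V_1=V_a$ be the result. By \eqref{eq:dims}, the scheme $Y=Z_0(a)$ has dimension at most $1$, the scheme $Z_1(a)$ has dimension at most $0$, and $Z_2(a)$, $Z_3(a)$ are empty. This gives (ii) and the second part of (i).

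Finally, $Y$ is finite over $A[x']$ because $\partial_1V_1$ is monic in $y$. Each geometric fibre of $\pi|_Y$ has at most one point. That point is reduced, because some $\partial_iV_1$ has non-zero $y$-derivative there. By Nakayama's lemma, $\pi|_Y$ is a closed immersion.
\end{proof}

\section{Removal of the extra critical points}\label{s:removal}

We keep the notation of section \ref{s:position}. We will compose $V_1$ with a birational endomorphism of $\BA^r_A$ which fixes $X$ and whose image misses $Y$. It is an affine modification in the sense of \cite{KZ}. Such a map contracts a hypersurface, and the next lemma lets us choose it so that no critical points appear on that hypersurface.

Let $J=I\cap A[x']$, and let $\mathfrak b\subset A[x']$ be the ideal of $\pi(Y)$. By Proposition \ref{p:position}(i), we have $J+\mathfrak b=A[x']$, and the ideal of $Y$ is $(\mathfrak b,\,y-\gamma)$ for some $\gamma\in A[x']$.

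\begin{lem}\label{l:section}
There is a $g\in J$ such that the potential $f(x')=V_1(x',g(x'))$ satisfies $\Jac(f)+\mathfrak b=A[x']$.
\end{lem}

\begin{proof}
Adding an element of $\mathfrak b^2$ to $g$ does not change the derivatives of $f$ modulo $\mathfrak b$. Since $J+\mathfrak b^2=A[x']$, we may ignore the requirement $g\in J$.

Let $\beta_1,\dots,\beta_n$ generate $\mathfrak b$, and put $\Gamma=A[x']/\mathfrak b$, so that $\Spec\Gamma\cong Y$. We look for $g$ in the form $g=\gamma+1+\sum z_j\beta_j$ with $z_j\in A[x']$. Write $\nabla$ for the gradient in the variables $x'$. Modulo $\mathfrak b$ we have
\begin{equation}\label{eq:df}
\nabla f=(\nabla V_1)(x',\gamma+1)+u\Bigl(\nabla\gamma+\sum_jz_j\nabla\beta_j\Bigr),\qquad u=(\partial_rV_1)(x',\gamma+1).
\end{equation}
Let $Z\subset\Spec\Gamma[z]$ be the zero scheme of the right hand side. We examine its fibre over a point $Q\in Y$.

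Suppose that $u(Q)=0$. The point $(x',\gamma+1)$ lies on the same fibre of $\pi$ as $Q$ and differs from $Q$, so by Proposition \ref{p:position}(i) it is not a critical point of $V_1$. Hence the first term of \eqref{eq:df} is non-zero, and the fibre is empty.

Suppose that $u(Q)\ne0$, and let $\rho$ be the rank of the Hessian of $V_1$ at $Q$. Near $Q$, the ideal of $Y$ is generated both by the $\partial_iV_1$ and by the $\beta_j$ together with $y-\gamma$. Comparing differentials shows that the vectors $\nabla\beta_j$ span a space of dimension $\rho-1$ at $Q$. So the fibre is empty or an affine subspace of codimension $\rho-1$.

By Proposition \ref{p:position}(ii), this codimension is always at least $1$, and it is at least $2$ outside finitely many closed points. As $\dim Y\le1$, we get $\dim Z<n$. Moreover, over every closed point of $Y$ some rational value of $z$ lies outside $Z$. Lemma \ref{l:sieve} therefore gives $a\in\Gamma^n$ with $Z(a)$ empty, and we take for the $z_j$ any lifts of the $a_j$.
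\end{proof}

\begin{thm}\label{t:global}
Let $A=\BZ[1/m]$ and $r\ge3$. Let $I\subset A[x_1,\dots,x_r]$ be an ideal whose quotient is a finite $A$-module. If some potential $V_0$ over $A$ satisfies $\Jac(V_0)+I^2=I$, then some potential $V$ over $A$ satisfies $\Jac(V)=I$.
\end{thm}

\begin{proof}
Take $V_1$ from Proposition \ref{p:position}, and $g$ and $f$ from Lemma \ref{l:section}. The ideal $\mathfrak b$ is comaximal with $J$ and with $\Jac(f)$. So there is an $h\in\mathfrak b$ which is congruent to $1$ modulo both. Put
\[
V(x',y)=V_1(x',\,h^2y+g).
\]
We compare $\Jac(V)$ and $I$ locally at each prime of $A[x]$.

At a prime containing $h$ both are the unit ideal. For $I$ this holds because $h\equiv1$ modulo $J$. For $\Jac(V)$ it holds because $\partial_iV\equiv\partial_if$ modulo $h$ for $i<r$, while $h\equiv1$ modulo $\Jac(f)$.

It remains to compare the two ideals in $B=A[x][1/h]$. There the substitution $y\mapsto h^2y+g$ is an automorphism $\varphi$, so the chain rule gives $\Jac(V)B=\varphi(\Jac(V_1)B)$. Since $h$ vanishes on $Y$, we have $\Jac(V_1)B=IB$. Finally, $\varphi$ preserves $JB$ and induces the identity on $B/JB$, because $g$ and $h-1$ lie in $J$. As $JB\subset IB$, it follows that $\varphi(IB)=IB$.
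\end{proof}

\section{Gepner's conjecture}\label{s:main}

We now combine the local and the global results. Recall the integer $m(G,k)$ defined after \eqref{eq:table}.

\begin{thm}\label{t:main}
Let $G$ be $\mathrm{Spin}(n)$ with $n\ge7$, or one of $E_6$, $E_7$, $E_8$, $F_4$. Let $k\ge1$, $\ell=k+h^\vee$ and $A=\BZ[1/m(G,k)]$. There is a polynomial $V\in\BQ[x_1,\dots,x_r]$ whose partial derivatives lie in $A[x]$ and generate the fusion ideal $I_kA[x]$. In particular, $G$ has a fusion potential over $\BZ$ at level $k$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $G=\mathrm{Spin}(n)$ and $\ell$ is odd;
\item[\rm(ii)] $G=E_6$ and neither $8$ nor $3$ divides $\ell$;
\item[\rm(iii)] $G=E_7$ or $F_4$, and neither $2$ nor $27$ divides $\ell$;
\item[\rm(iv)] $G=E_8$ and none of $8$, $27$, $125$ divides $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{t:normalized} there is a normalized potential $V_0$ over $A$. By Proposition \ref{p:conormal} it satisfies \eqref{eq:firstorder} for $I=I_kA[x]$. All these groups have rank at least $3$, so Theorem \ref{t:global} applies. Cases (i)--(iv) are those in which $m(G,k)=1$.
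\end{proof}

\begin{cor}
Let $G\ne G_2$ be a compact, simple, simply connected Lie group. At every level, the fusion ideal of $G$ is generated over $\BZ[1/30]$ by the partial derivatives of a polynomial in the fundamental characters. The same holds over $\BZ$ if $k+h^\vee$ is prime to $30$, or is a prime number.
\end{cor}

\begin{proof}
Types $A$ and $C$ have a fusion potential over $\BZ$ at every level \cite{Ge,GS,BR}. In the other types $m(G,k)$ divides $\gcd(30,\ell)$. There we also have $\ell>h^\vee\ge5$, so a prime height is prime to $30$.
\end{proof}

\begin{rem}
The hypothesis $r\ge3$ is essential to the dimension counts of section \ref{s:position}, and this is why $G_2$ is excluded. For $G_2$ the long roots give a normalized potential $V_0$ over $\BZ[1/6]$. Theorem \ref{t:global} can be applied to the ideal $(I_k,x_3)$ and the potential $V_0+x_3^2/2$. This presents the fusion ring of $G_2$ over $\BZ[1/6]$, at every level, by a potential in three variables instead of two.
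\end{rem}

\begin{thebibliography}{99}

\bibitem{Ah} O. Aharony, \emph{Generalized fusion potentials}, Phys. Lett. B \textbf{306} (1993), 276--282.

\bibitem{An} T. B. Andersen, \emph{Rank 2 fusion rings are complete intersections}, arXiv:1308.5832.

\bibitem{Be} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem{BR} P. Bouwknegt and D. Ridout, \emph{Presentations of Wess--Zumino--Witten fusion rings}, Rev. Math. Phys. \textbf{18} (2006), 201--232.

\bibitem{BK} A. Boysal and S. Kumar, \emph{A conjectural presentation of fusion algebras}, arXiv:0802.3035.

\bibitem{Br04} V. Braun, \emph{Twisted K-theory of Lie groups}, J. High Energy Phys. \textbf{03} (2004), 029.

\bibitem{Br26} V. Braun, \emph{Fusion rings at prime height are complete intersections}, arXiv:2612.33787.

\bibitem{dSRS} B. de Smit, K. Rubin and R. Schoof, \emph{Criteria for complete intersections}, in: Modular Forms and Fermat's Last Theorem, Springer, 1997, 343--355.

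\bibitem{Do} C. L. Douglas, \emph{Fusion rings of loop group representations}, Comm. Math. Phys. \textbf{319} (2013), 395--423.

\bibitem{Ek} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{Ge} D. Gepner, \emph{Fusion rings and geometry}, Comm. Math. Phys. \textbf{141} (1991), 381--411.

\bibitem{GS} D. Gepner and A. Schwimmer, \emph{Symplectic fusion rings and their metric}, Nuclear Phys. B \textbf{380} (1992), 147--167.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.

\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

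\bibitem{MK} N. Mohan Kumar, \emph{On two conjectures about polynomial rings}, Invent. Math. \textbf{46} (1978), 225--236.

\bibitem{Po} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem{Te} C. Teleman, \emph{Lie algebra cohomology and the fusion rules}, Comm. Math. Phys. \textbf{173} (1995), 265--311.

\end{thebibliography}

\end{document}
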